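\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}
\title{Real open books from sums of Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact structure on a closed 3-manifold with an involution is called real if the involution preserves it and reverses its coorientation. \"Ozt\"urk and Salepci proved that every real contact structure is supported by a real open book. We give a short, self-contained proof. The open book is the argument of a finite sum of complex Gaussians, whose coefficients are chosen by comparing volumes in $\C^2$. Neither convex surface theory nor Donaldson's transversality theorem is used. We also reprove that a real open book supports a real contact structure, unique up to equivariant isotopy.
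\end{abstract}

\maketitle

\section{Introduction and basic definitions}

Let $M$ be a closed oriented 3-manifold, not necessarily connected. A {\em real structure} on $M$ is an orientation preserving smooth involution $c$ whose fixed point set $L$, the {\em real part}, is empty or one-dimensional. All contact structures below are positive and cooriented. Such a structure is {\em real} if $c$ preserves the plane field and reverses its coorientation.

Every open book supports a contact structure, by W.~Thurston and H.~Winkelnkemper \cite{tw}. E.~Giroux showed that this structure is unique up to isotopy and that every contact structure arises in this way \cite{gi1}. F.~\"Ozt\"urk and N.~Salepci proved the real versions of these three statements \cite{os}, and M.~Cengiz and \"Ozt\"urk later found real contact structures on all real 3-manifolds \cite{co}. Here we reprove the three results of \cite{os}. The first two come from averaging (Propositions~\ref{exist} and~\ref{unique}). The main one is the third: {\em every real contact structure on $(M,c)$ is supported by a real open book} (Theorem~\ref{main}).

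The proof in \cite{os} makes Giroux's contact cell decompositions equivariant. It relies on equivariant triangulations, the Bennequin inequality, equivariant convex surface theory, structural stability of vector fields with symmetry, and the nonequivariant construction. It also needs a case analysis along $L$, where cells cannot be perturbed freely.

We use none of these. We write down a function $f:M\to\C$ with $f\circ c=\bar f$ and check one differential inequality, which implies that $f/|f|$ is a supporting open book (Lemma~\ref{criterion}). The function is a sum of Gaussians depending on a large parameter $T$, and two choices keep the argument short. First, the Gaussians are narrow compared with the distance between their centers. They can then be cut off with boundedly many overlaps and with errors exponentially small in $T$. So we may lose any fixed power of $T$ in making $f$ transverse to zero, and for this a crude volume bound is enough (Lemma~\ref{local}). Second, one tall Gaussian concentrated along $L$ dominates all the others near $L$. No transversality problem is left there, and elsewhere a Gaussian does not interfere with its mirror image.

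Several ideas are borrowed. Obtaining open books from approximately holomorphic functions is the method of Giroux and J.-P.~Mohsen \cite{gi1}, who take the functions from the contact version \cite{imp} of S.~Donaldson's transversality theorem \cite{do}. Gaussian peaks and the induction over colors come from \cite{do}. The perturbation by affine functions in Lemma~\ref{local} is due to D.~Auroux \cite{au}; we replace the polynomial approximation that he needs by a Lipschitz bound. The closest precedent for our first choice is the work of W.-D.~Ruan \cite{ru}, who reproved Donaldson's symplectic theorems using sparse families of peaks and properties of exponential sums. Peaks along isotropic submanifolds appear in \cite{agm}, and D.~Gayet \cite{ga} carried out Donaldson's construction on real symplectic manifolds. No theorem of these papers is assumed. We do not address the conjecture of \cite{os} on positive real stabilizations.

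\subsection{Real open books}\label{books}

\begin{defi}
An {\em open book} $(B,\pi)$ consists of a link $B$ meeting every component of $M$ and a submersion $\pi=e^{i\theta}:M\setminus B\to S^1$ which is the angular coordinate in a tubular neighborhood $B\times D^2=\{(s,re^{i\theta})\}$. It is {\em real} if $c(B)=B$ and $\pi\circ c=\bar\pi$.
\end{defi}

The map $\pi$ is a fibration: extend $\partial_\theta$ to a vector field on which $d\theta=1$ and use its flow. The fibers are the {\em pages}. We coorient them by $d\theta$ and orient $B$ as their boundary. Thus $ds$ orients $B$ when $ds\wedge dr\wedge d\theta>0$, and we choose $s$ accordingly.

\begin{defi}
A 1-form $\beta$ on $M$ is {\em adapted} to $(B,\pi)$ if it is positive on $B$ and $d\theta\wedge d\beta>0$ on $M\setminus B$. The open book {\em supports} $\xi$ if $\xi$ is defined by an adapted contact form. A 1-form $\beta$ is {\em real} if $c^*\beta=-\beta$.
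\end{defi}

Adapted forms make up a convex cone. If the open book is real, then $c$ reverses $d\theta$ and the orientation of $B$, so this cone is preserved by $\beta\mapsto-c^*\beta$. The same holds for the cone of forms defining a given real contact structure. Passing to $\beta-c^*\beta$, we may therefore take a form in either cone, or in both, to be real.

\subsection{Real functions}\label{functions}

Let $\xi=\ker\alpha$ with $\alpha$ a real contact form. Its Reeb field $R$ satisfies $c_*R=-R$. Take a $c$-invariant metric on $\xi$, rescale it to have area form $d\alpha$, and let $J$ be the positive rotation of $\xi$ by a right angle. Extend the metric to $M$ by making $R$ a unit normal to $\xi$. Then $c$ is an isometry and anticommutes with $J$. At a point of $L$ it reverses $R$ and acts on $\xi$ as a reflection, so $L$ is tangent to $\xi$.

For a complex function $f$, let $\partial f$ and $\db f$ be the $J$-linear and $J$-antilinear parts of $df|_\xi$. Their norms are the moduli of their values on a unit vector of $\xi$. Put $f^*=\overline{f\circ c}$, and call $f$ {\em real} if $f^*=f$. We have
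\[
|\partial f^*|=|\partial f|\circ c,\qquad |\db f^*|=|\db f|\circ c .
\]

\section{Real open books from real functions}

With the notation of Section~\ref{functions}, set
\[
Q(f)=\im(\bar f\,Rf)+|\partial f|^2-|\db f|^2 .
\]
For example, on the standard $S^3\subset\C^2$ with complex conjugation, $z_1$ and $z_1z_2$ are real and have $Q>0$. They define the open books whose bindings are the unknot and the positive Hopf link. The next lemma is a form of Giroux's description of supporting open books through $\alpha/|f|$; see \cite{gi2}, and also \cite[Section~3]{gir}.

\begin{lemma}\label{criterion}
If $f:M\to\C$ is real and $Q(f)>0$ everywhere, then $(f^{-1}(0),f/|f|)$ is a real open book supporting $\xi$.
\end{lemma}

\begin{proof}
Write $f=u+iv=re^{i\theta}$ and $B=f^{-1}(0)$. Evaluation on a frame $(R,X,JX)$, with $X\in\xi$ a unit vector, gives
\[
\Omega:=(u\,dv-v\,du)\wedge d\alpha+du\wedge dv\wedge\alpha=Q(f)\,\alpha\wedge d\alpha>0 .
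\]
Along $B$ this says that $du\wedge dv\wedge\alpha>0$. So $B$ is a link, $f$ serves as the $D^2$-coordinate of a tubular neighborhood, and $\alpha$ is positive on $B$. Off $B$ we have
\begin{equation}\label{omega}
\Omega=r^2d\theta\wedge d\alpha+r\,dr\wedge d\theta\wedge\alpha=r^3\,d\theta\wedge d(\alpha/r).
\end{equation}
Hence $\theta$ is a submersion. Its fibers carry exact area forms and so have no closed components; in particular $B$ meets every component of $M$. We have obtained an open book, which is real because $f$ is.

It remains to find an adapted form. Let $Y$ be the tangent field of $B$ with $\alpha(Y)=1$. The covector $\iota_Yd\alpha$ kills $Y$, so there is $h:M\to\R$ with $h=0$ and $dh=\iota_Yd\alpha$ along $B$. Replace $(\alpha,f)$ by $(e^h\alpha,e^hf)$. This changes neither $\xi$ nor the open book, and by \eqref{omega} it multiplies $\Omega$ by $e^{3h}$. Now $\iota_Yd\alpha=0$, so the 3-forms $du\wedge d\alpha$ and $dv\wedge d\alpha$ vanish along $B$. Therefore $d\theta\wedge d\alpha=r^{-2}(u\,dv-v\,du)\wedge d\alpha$ is bounded on $M\setminus B$. For a constant $K>0$, the smooth form $\alpha_K=(1+Kr^2)^{-1/2}\alpha$ satisfies
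\[
d\theta\wedge d\alpha_K=(1+Kr^2)^{-3/2}\,(d\theta\wedge d\alpha+K\Omega).
\]
It is thus adapted when $K$ is large.
\end{proof}

\section{Real open books and real contact structures}

We begin with the two easier statements, which follow by symmetrizing the arguments of \cite{tw} and \cite{gi1}. They are not used afterwards.

\begin{prop}\label{exist}
A real open book on $(M,c)$ supports a real contact structure.
\end{prop}

\begin{proof}
The form $(1-r^2)ds$ is adapted near $B$. On a page, extend its differential from a small collar to an area form whose integral over each component equals that of $ds$ over the boundary of the component. By the theorems of Stokes and de Rham, this area form has a primitive equal to $(1-r^2)ds$ near $B$. Transport the primitive to the other pages by local trivializations of $\pi$ preserving $(s,r)$ near $B$, and patch by a partition of unity in $\theta$. This gives an adapted form, and hence a real adapted form $\beta$.

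Choose $r_0>0$ with $\beta(\partial_s)>0$ for $r\le r_0$. Let $h(r)$ be smooth and nondecreasing, equal to $r^2$ near $0$ and constant for $r\ge r_0$. Extend it to $M$ by that constant, and put $\mu_0=h\,d\theta$ and $\mu=\mu_0-c^*\mu_0=(h+h\circ c)\,d\theta$. The 3-form
\[
\omega=\mu_0\wedge d\beta+\beta\wedge d\mu_0
\]
is positive: both terms are nonnegative, the first is positive off $B$, and the second is positive on $B$. The forms $\beta+K\mu$ are real and adapted, and
\begin{equation}\label{twist}
(\beta+K\mu)\wedge d(\beta+K\mu)=\beta\wedge d\beta+K(\omega+c^*\omega).
\end{equation}
So they are contact for large $K$.
\end{proof}

\begin{prop}\label{unique}
The real contact structure supported by a real open book is unique up to equivariant isotopy.
\end{prop}

\begin{proof}
Let $\beta_0$ and $\beta_1$ be real adapted contact forms, and construct $\mu$ as above with an $r_0$ that works for both. By \eqref{twist}, for large $K$ the three segments successively joining $\beta_0$, $\beta_0+K\mu$, $\beta_1+K\mu$ and $\beta_1$ consist of real contact forms. Along such a segment $\alpha_t$, Gray's isotopy \cite[Theorem~2.2.2]{ge} is generated by the unique field $X_t\in\ker\alpha_t$ for which $\dot\alpha_t+\iota_{X_t}d\alpha_t$ vanishes on $\ker\alpha_t$. Uniqueness gives $c_*X_t=X_t$, so the isotopy commutes with $c$.
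\end{proof}

\begin{theorem}\label{main}
Let $\xi$ be a real contact structure on a closed real 3-manifold $(M,c)$. Then some real open book on $(M,c)$ supports $\xi$.
\end{theorem}

By Lemma~\ref{criterion} we need a real function with $Q>0$. We first construct the exponents of the Gaussians (Lemma~\ref{phases}). For sums of Gaussians we then reduce $Q>0$ to a lower bound on $(f,\partial f)$ (Lemma~\ref{estimates}), and obtain this bound on one cell at a time (Lemma~\ref{local}).

Fix $\alpha$ and the metric as in Section~\ref{functions}. Fix also a smooth function $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,5]$ and supported in $(-\infty,6)$. The letter $C$ denotes positive constants which depend only on these data and may change from line to line. If $L$ is empty, omit everything that refers to it and put $\sigma_0=0$ below.

\begin{lemma}\label{phases}
Let $S$ be a point $p\in M$ or the real part $L$, and let $\rho=\dist(\cdot,S)$. On a neighborhood of $S$ of radius independent of $S$ there is a smooth complex function $\phi_S$ with
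\begin{equation}\label{phi}
|d\phi_S-i\alpha|\le C\rho,\qquad|\db\phi_S|\le C\rho^2,\qquad|\nabla d\phi_S|\le C,
\end{equation}
and such that $\re\phi_p=-\rho^2/4$, $\re\phi_L=-\rho^2/2$ and $\phi_L^*=\phi_L$. For $S=p$ there is also a function $\zeta_p$ on this neighborhood, of $C^2$-norm at most $C$, with $|\zeta_p|\le\rho$, $|\db\zeta_p|\le C\rho$ and $|\partial\zeta_p|\ge1/2$.
\end{lemma}

\begin{proof}
For $S=p$, take normal coordinates $(x,y,z)$ associated with an orthonormal frame $(X,JX,R)$ at $p$, and let $\zeta_p=x+iy$. Such frames form a compact set, so all bounds are uniform in $p$. At $p$ we have $\db\zeta_p=0$ and $|\partial\zeta_p|=1$, which gives the claims on $\zeta_p$. Also $\alpha=dz$ and $d\alpha=dx\wedge dy$ at $p$. By Taylor's formula,
\[
\alpha=d(z+q)+\tfrac12(x\,dy-y\,dx)+O(\rho^2)
\]
for a real-valued quadratic form $q(x,y,z)$. Put $\phi_p=i(z+q)-\rho^2/4$. Since $\rho^2=x^2+y^2+z^2$, we get
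\[
d\phi_p=(i-\tfrac12z)\,\alpha-\tfrac12\bar\zeta_p\,d\zeta_p+O(\rho^2),
\]
and \eqref{phi} follows.

For $S=L$, parametrize each component by arclength as $\gamma(x)$, and use the coordinates $(x,y,z)\mapsto\exp_{\gamma(x)}(yJ\gamma'(x)+zR)$. Then $\rho^2=y^2+z^2$ and $c(x,y,z)=(x,-y,-z)$. Along $L$ we have $\alpha=dz$ and $d\alpha=dx\wedge dy$. As $\alpha$ is real, its $dy$- and $dz$-coefficients are even in $(y,z)$. Hence $\alpha=dz-y\,dx+O(\rho^2)$. The function $\phi_L=iz-\rho^2/2$ satisfies $\phi_L^*=\phi_L$ and
\[
d\phi_L=(i-z)\,\alpha+iy\,(dx+i\,dy)+O(\rho^2).
\]
This gives \eqref{phi}, because $dx+i\,dy$ is $J$-linear on $\xi$ along $L$.
\end{proof}

Now let $T\ge1$ be large, and set
\[
\eps=e^{-T},\qquad k=T/\eps^2 .
\]
Among the points $p$ with $\dist(p,c(p))\ge8\eps$, choose a maximal family $p_1,\dots,p_n$ with mutual distances at least $2\eps$. The $\eps$-balls around them are disjoint, so
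\begin{equation}\label{packing}
\text{a ball of radius $8\eps$ contains at most $C$ of the points $p_j$ and $c(p_j)$.}
\end{equation}
Put $\rho_0=\dist(\cdot,L)$ and $\phi_0=\phi_L$. For $j\ge1$ put $\rho_j=\dist(\cdot,p_j)$, $\phi_j=\phi_{p_j}$ and $w_j=\zeta_{p_j}/\eps$. The Gaussians are
\[
E_0=\exp(8T+k\phi_0),\qquad E_j=\exp(T+k\phi_j)\quad(j\ge1),
\]
each considered on its own domain $\{\rho_j<7\eps\}$. By Lemma~\ref{phases},
\begin{equation}\label{size}
\begin{gathered}
|E_0|\ge1\iff\rho_0\le4\eps,\qquad |E_j|\ge1\iff\rho_j\le2\eps\quad(j\ge1),\\
|E_j|\le\eps\ \text{ where }\rho_j\ge5\eps\quad(j\ge0).
\end{gathered}
\end{equation}
Extend $\sigma_j=\chi(\rho_j/\eps)E_j$ by zero to $M$, and define
\[
m=\max_{0\le j\le n}\max(|\sigma_j|,|\sigma_j^*|),\qquad V_j=\{|\sigma_j|=m\}.
\]
Then $m\circ c=m$, and the cells $V_j$ together with their images $c(V_j)$ cover $M$.

We claim that $m\ge1$. If $\dist(p,c(p))\ge8\eps$, then $p$ is within $2\eps$ of some $p_j$ by maximality. Otherwise $c$ reverses the unique shortest geodesic from $p$ to $c(p)$ and fixes its midpoint, so $\rho_0(p)<4\eps$. In both cases \eqref{size} proves the claim. It follows, again by \eqref{size}, that $|E_j|\le m$ and $|E_j^*|\le m$ wherever these are defined, and that $V_j\subset\{\rho_j\le2\eps\}$ for $j\ge1$.

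Call a function {\em admissible} if it has the form
\[
f=\sigma_0+\sum_{j=1}^n(\tau_j+\tau_j^*),\qquad\tau_j=(a_j+b_jw_j)\,\sigma_j,
\]
with each $(a_j,b_j)$ in the unit ball of $\C^2$. Such a function is real. It is a linear combination of the {\em blocks} $\sigma_0$, $\sigma_j$, $w_j\sigma_j$, $\sigma_j^*$, $(w_j\sigma_j)^*$. By \eqref{packing}, each point lies in the support of at most $C$ blocks. We measure functions by the pointwise seminorm
\[
[f]=\frac1m\bigl(|f|^2+\eps^2|\partial f|^2\bigr)^{1/2},
\]
which satisfies $[f^*]=[f]\circ c$.

\begin{lemma}\label{estimates}
Every block $\tau$ satisfies $[\tau]\le CT$, and every admissible $f$ satisfies
\[
\frac{\eps^2}{m^2}\,Q(f)\ge[f]^2-CTe^{-T}.
\]
\end{lemma}

\begin{proof}
An unstarred block is $\tau=gE_j$, where $g$ is $\chi(\rho_j/\eps)$ or $w_j\chi(\rho_j/\eps)$. In either case
\begin{equation}\label{amplitude}
|g|+\eps|dg|+\eps^2|\nabla dg|\le C .
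\end{equation}
Moreover $|E_j\,\db g|\le Cm$. Indeed, $|\db g|\le C$ where $\rho_j\le5\eps$, and $|E_j|\le\eps$ elsewhere. Since $d\tau=(dg+kg\,d\phi_j)E_j$ and $\rho_j<7\eps$, the bounds \eqref{phi} give
\begin{equation}\label{three}
|\tau|\le Cm,\qquad|d\tau-ik\tau\alpha|\le CTm/\eps,\qquad|\db\tau|\le CTm .
\end{equation}
These pass to $\tau^*$, because $d\tau^*-ik\tau^*\alpha$ is the conjugate of $c^*(d\tau-ik\tau\alpha)$. The first two imply $[\tau]\le CT$. As the supports have bounded overlap, \eqref{three} also holds for $f$. In particular $|Rf-ikf|\le CTm/\eps$, and therefore
\[
Q(f)\ge k|f|^2+|\partial f|^2-CTm^2/\eps-CT^2m^2 .
\]
Multiply by $\eps^2/m^2$, and use $k\eps^2\ge1$ and $T\eps\le1$.
\end{proof}

So it suffices to bound $[f]$ from below by some fixed negative power of $T$. The values of the exponents in the next lemma are of no importance.

\begin{lemma}\label{local}
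The following holds for all sufficiently large $T$. If $f$ is admissible, $j\ge1$ and $0<\delta\le1/T$, then there is $(a,b)\in\C^2$ of norm at most $\delta$ such that
\[
[f+(a+bw_j)\sigma_j]\ge2\delta^{15}\quad\text{on }V_j .
\]
\end{lemma}

\begin{proof}
Let $W$ be the $(\eps/T)$-neighborhood of $V_j$. There $\rho_j\le3\eps$ and $\sigma_j=E_j$. We first show that $F=f/E_j$ satisfies
\begin{equation}\label{ratio}
|F|+\eps|dF|+\eps^2|\nabla dF|\le CT^2\quad\text{on }W.
\end{equation}
Let $p\in W$ lie in the support of a block $gE$, where $E$ is some $E_l$ or $E_l^*$. Both $E$ and $E_j$ are defined on the $\eps$-ball around $p$. There $E/E_j=e^\psi$, where up to an additive constant $\psi$ is $k(\phi_l-\phi_j)$ or $k(\phi_l^*-\phi_j)$. By \eqref{phi} and $c^*\alpha=-\alpha$, both terms of the difference have differential $i\alpha+O(\eps)$. The terms $i\alpha$ cancel, and we get
\[
\eps|d\psi|+\eps^2|\nabla d\psi|\le CT .
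\]
Within distance $\eps/T$ of $p$ there is a point of $V_j$. At that point $|E|\le m=|E_j|$, that is, $\re\psi\le0$. Hence $|e^{\psi(p)}|\le C$. With \eqref{amplitude}, this proves the bound \eqref{ratio} for $ge^\psi$ at $p$. Summing over at most $C$ blocks proves it for $F$.

For a function $u$, define $Du$ by $\partial u=(Du)\,\partial w_j$. By Lemma~\ref{phases}, $D$ is $\eps$ times a complex vector field of $C^1$-norm at most $C$, and $|Du|\le2\eps|\partial u|$. Consider
\[
G=(w_jDF-F,\,-DF):W\to\C^2 .
\]
By \eqref{ratio} we have $\eps|dG|\le CT^2$. Put $\eta=\delta^{13}$. Since $V_j$ lies in a ball of radius $2\eps$, it is covered by at most $C\eta^{-3}$ balls of radius $\eta\eps$ with centers in $V_j$. These balls lie in $W$. So the $\eta$-neighborhood of $G(V_j)$ is covered by the same number of balls of radius $CT^2\eta$ in $\C^2$, and its volume is at most
\[
C\eta^{-3}(T^2\eta)^4=CT^8\delta^{13}\le C\delta^4/T .
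\]
For large $T$ this is less than the volume of the $\delta$-ball around $0\in\C^2$. That ball therefore contains a point $(a,b)$ at distance at least $\eta$ from $G(V_j)$.

Let $\tilde f=f+(a+bw_j)\sigma_j$ and $\tilde F=\tilde f/E_j=F+a+bw_j$. Since $Dw_j=1$,
\[
(a,b)-G=(\tilde F-w_jD\tilde F,\,D\tilde F).
\]
On $V_j$ we have $\partial\tilde F=(\partial\tilde f-k\tilde f\,\partial\phi_j)/E_j$, with $|E_j|=m$ and $\eps k|\partial\phi_j|\le CT$. Consequently
\[
\delta^{13}\le|(a,b)-G|\le C\bigl(|\tilde F|+\eps|\partial\tilde F|\bigr)\le CT\,[\tilde f]\quad\text{on }V_j.
\]
Finally, $\delta^{13}/(CT)\ge T\delta^{15}/C\ge2\delta^{15}$ for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Join two distinct indices $j,l\ge1$ by an edge if $p_j$ is at distance less than $8\eps$ from $p_l$ or from $c(p_l)$. By \eqref{packing} this graph has bounded degree. We can thus give its vertices colors $1,\dots,N$, with $N$ {\em independent of $T$}, so that adjacent vertices have different colors. Put $\delta_\nu=T^{-16^\nu}$, so that $\delta_{\nu+1}=\delta_\nu^{16}$.

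We define admissible functions $f_0,\dots,f_N$, starting with $f_0=\sigma_0$. Given $f_{\nu-1}$, apply Lemma~\ref{local} to it with $\delta=\delta_\nu$, once for each $j$ of color $\nu$. This gives coefficients $(a_j,b_j)$, and we set
\[
f_\nu=f_{\nu-1}+\sum_{j\text{ of color }\nu}(\tau_j+\tau_j^*),\qquad\tau_j=(a_j+b_jw_j)\sigma_j .
\]
Let $f=f_N$. By Lemma~\ref{estimates} and the bounded overlap of the blocks,
\begin{equation}\label{tail}
[f-f_\nu]\le CT\delta_{\nu+1}\quad\text{on }M,\qquad0\le\nu\le N.
\end{equation}

Suppose that $j$ has color $\nu$. Every term other than $\tau_j$ added at step $\nu$ is supported in an open ball of radius $6\eps$ whose center is at least $8\eps$ away from $p_j$. This includes $\tau_j^*$, by the choice of $p_j$. These terms vanish near $V_j\subset\{\rho_j\le2\eps\}$, so $[f_\nu]\ge2\delta_\nu^{15}$ on $V_j$. For large $T$, \eqref{tail} now gives
\[
[f]\ge2\delta_\nu^{15}-CT\delta_\nu^{16}\ge\delta_\nu^{15}\quad\text{on }V_j.
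\]
On $V_0$ we have $[f_0]\ge1$, and so $[f]\ge1-CT\delta_1\ge1/2$.

Thus $[f]\ge\delta_{N+1}$ on every $V_j$. Since $f$ is real, the same holds on every $c(V_j)$, and hence on $M$. By Lemma~\ref{estimates},
\[
\frac{\eps^2}{m^2}\,Q(f)\ge T^{-2\cdot16^{N+1}}-CTe^{-T}.
\]
As $N$ and $C$ do not depend on $T$, the right side is positive for large $T$. By Lemma~\ref{criterion}, $(f^{-1}(0),f/|f|)$ is then a real open book supporting $\xi$.
\end{proof}

\begin{remark}
Giroux's nonequivariant existence theorem was not used, and it is a special case. Given a closed contact 3-manifold $(M_0,\ker\alpha)$, apply Theorem~\ref{main} to $(M_0,\alpha)\sqcup(M_0,-\alpha)$ with the involution exchanging the two copies.
\end{remark}

\end{document}
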